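\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Li}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dlog}{dlog}

\title{Factoring the spanning trees of a directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine found a factorization of the vertex generating function for the spanning trees of a directed line graph, and Bidkhori and Kishore proved it by a bijection. We extend their theorem to all directed graphs, and we carry the factorization as far as it can go. For every directed graph we construct a weight-preserving bijection, computable in polynomial time, from its spanning trees to a product of sets whose generating functions are irreducible over $\cc$. In particular, every irreducible factor can be scaled to have nonnegative integer coefficients. We also determine when the trees with a given root are enumerated by a product of linear forms.
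\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $G=(V,E)$ be a directed graph, and write $s(e)$ and $t(e)$ for the source and target of an edge $e$. A spanning tree is an acyclic set of edges containing exactly one edge out of each vertex but one, the root. Summing over all spanning trees $T$, with all roots, put
\[\kappa^{edge}(G)=\sum_T\prod_{e\in T}x_e,\qquad \kappa^{vertex}(G)=\sum_T\prod_{e\in T}x_{t(e)}.\]
The vertices of the line graph $\Li G$ are the edges of $G$, and $e$ is joined to $f$ when $t(e)=s(f)$. Generalizing a formula of Knuth \cite{Kn}, Levine \cite{Le} showed that
\begin{equation}\label{levine}
\kappa^{vertex}(\Li G)=\kappa^{edge}(G)\prod_{v\in V}\Big(\sum_{s(e)=v}x_e\Big)^{\indeg(v)-1}
\end{equation}
if all indegrees are positive. The main theorem of Bidkhori and Kishore \cite{BK} is a bijection which proves Eq.~(\ref{levine}) by breaking a tree of $\Li G$ into independent choices. One would like to know which other graphs admit such a bijection, and when it can be refined no further.

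Several related formulas are known. Xu, Zhang, Ning and Li \cite{XZNL} removed the hypothesis on indegrees. Zhou and Bu \cite{ZB} extended Eq.~(\ref{levine}) to a reduction formula for biclique partitions, and Xu and Xu \cite{XX} treated generalized joins. Kelmans, Pak and Postnikov \cite{KPP} studied tree enumerators of compositions of graphs. For undirected graphs, Cherkashin, Petrov and Prozorov \cite{CPP} showed that the degree enumerator is a product of linear forms for distance-hereditary graphs, and is real stable only for these. Cherkashin and Prozorov \cite{CP} gave a product formula across an undirected split. The closest result to ours is that of Mihal\'ak, Uzna\'nski and Yordanov \cite{MUY}, who found the irreducible factors of $\kappa^{edge}(G)$. That polynomial is multilinear, so its factors have disjoint sets of variables. The factors of $\kappa^{vertex}(G)$ may overlap and repeat, as Eq.~(\ref{levine}) shows.

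We treat both polynomials at once. In a \emph{labelled graph} every edge carries a variable, and edges with the same variable have the same target. The weight of a tree is the product of its variables. We write $\kappa(G)$ for the total weight of all spanning trees, and $\kappa(G,r)$ for that of the trees with root $r$. Our main result is the following.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \textit{Let $G$ be any labelled graph with a spanning tree. There is a weight-preserving bijection from the spanning trees of $G$ to a product}
\[\{1,\ldots,c\}\times C_1\times\cdots\times C_k\]
\textit{in which the generating function of each $C_i$ is irreducible over $\cc$. The bijection and its inverse are computable in polynomial time.}
\medskip

Thus every factorization of $\kappa^{vertex}(G)$ has, up to constants, a bijective proof. The same holds for trees with a fixed root (Theorem~\ref{rooted}). The condition on labels cannot be dropped. If the edges of a directed triangle all have weight $x$, and each of its vertices is joined to $r$ by an edge of weight $z$, then $\kappa(G,r)=z(3x^2+3xz+z^2)$ has non-real factors.

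The bijection is built by cutting $G$ along \emph{splits}. These are sets $S$ of vertices such that the total weights of the edges leaving $S$ from its various vertices are constant multiples of one linear form. Nothing is assumed about the edges entering $S$. If these total weights are all equal, $S$ is a \emph{module}. Most of our work goes into showing that no further factors exist.

\medskip
\noindent\textbf{Theorem~\ref{prime}.} \textit{Let $U=V\setminus r$. Suppose that $G[U]$ is strongly connected, that at least two vertices have an edge to $r$, and that no proper subset of $U$ with two or more vertices is a split. If $U$ is not a split, then $\kappa(G,r)$ is irreducible. Otherwise it is a linear form times an irreducible polynomial.}
\medskip

Summing over the roots creates one new factor. Let $\delta(G)$ be the greatest common divisor of the polynomials $\kappa(G,v)$, $v\in V$. The parts in the next statement are those obtained by cutting along splits whose complements are also splits, as in Cunningham's decomposition \cite{Cu}.

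\medskip
\noindent\textbf{Theorem~\ref{structure}.} \textit{Let $G$ be strongly connected, with $|V|\ge2$. If no module has two or more vertices, then $\kappa(G)/\delta(G)$ is irreducible. In every case, $\delta(G)$ has one nonlinear irreducible factor for each reversible part of $G$ with at least four vertices, and no others.}
\medskip

Section~\ref{definitions} fixes notation. Section~\ref{bijection} gives the bijection for one split and recovers Eq.~(\ref{levine}). In Section~\ref{fixed} we treat a fixed root and characterize the products of linear forms. Section~\ref{all} contains the proofs of Theorems~\ref{main} and~\ref{structure}.

\section{Background and definitions}\label{definitions}

Graphs are finite and directed, and may have parallel edges. Loops lie in no spanning tree, so we delete them from labelled graphs. The subgraph induced on $S$ is $G[S]$, and $M_{S,S'}$ is the submatrix of $M$ with rows $S$ and columns $S'$. A nonnegative square matrix is \emph{strongly connected} if the graph of its positive entries is. Irreducibility of polynomials is always over $\cc$.

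\begin{definition}[Labelled graph]
A \emph{labelled graph} is a graph with a variable, called a \emph{label}, on each edge, such that all edges with label $\lambda$ have the same target $t(\lambda)$.
\end{definition}

Labelling $e$ by $x_e$ gives $\kappa(G)=\kappa^{edge}(G)$, and labelling it by $x_{t(e)}$ gives $\kappa(G)=\kappa^{vertex}(G)$. Let $\T(G)$ be the set of spanning trees, and $\T(G,r)$ the set of those with root $r$. Let $m_{u\lambda}$ be the number of edges with source $u$ and label $\lambda$, and put
\[a_{uv}=\sum_{t(\lambda)=v}m_{u\lambda}\lambda,\qquad d_u=\sum_v a_{uv}.\]
The \emph{Laplacian} is $L=\diag(d_u)-(a_{uv})$. By the Matrix-Tree Theorem \cite{Ch}, every row of the adjugate of $L$ equals $(\kappa(G,v))_{v\in V}$. Since $\det L=0$, it follows that
\begin{equation}\label{balance}
\kappa(G,v)\,d_v=\sum_u\kappa(G,u)\,a_{uv}\qquad(v\in V).
\end{equation}

\begin{definition}[Split]
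A nonempty proper subset $S$ of $V$ is a \emph{split} if the matrix $(m_{u\lambda})$, with $u\in S$ and $t(\lambda)\notin S$, has rank one. We then write $m_{u\lambda}=c_un_\lambda$, with nonnegative integers $c_u,n_\lambda$ and $\gcd(c_u)=1$. We put $\ell_S=\sum n_\lambda\lambda$, and let $\Lambda_S$ consist of $n_\lambda$ distinguishable copies of each $\lambda$. A split is a \emph{module} if every $c_u$ is $1$. It is \emph{two-sided} if $V\setminus S$ is also a split.
\end{definition}

We use four constructions, each of which yields a labelled graph.
\begin{enumerate}[-]
\item For a nonempty proper subset $S$, the graph $G_S$ is obtained by deleting the edges with source outside $S$ and merging $V\setminus S$ into one vertex $\rho$.
\item For a split $S$, the graph $G^S$ is obtained from $G_S$ by replacing the edges from each $u$ to $\rho$ by $c_u$ edges, all with one new label $z$.
\item For a split $S$, the graph $G/S$ is obtained by deleting the edges with source in $S$, merging $S$ into one vertex, and giving that vertex the outedges $\Lambda_S$.
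\item The cone $G^+$ has a new vertex $\infty$, and one edge from each $v\in V$ to $\infty$. These edges have one new label $\Omega$.
\end{enumerate}

A \emph{weighted set} is a finite set with a monomial attached to each element. Its generating function is the sum of these monomials; all of ours are homogeneous. Weights multiply in products, $\cong$ denotes a weight-preserving bijection, and $[c]=\{1,\ldots,c\}$ has all weights $1$. If $z$ divides every weight in $C$, then $z^{-1}C$ is $C$ with its weights divided by $z$. An element of $C[z\to\Lambda]$ is an element of $C$, of degree $j$ in $z$ say, together with a list of $j$ elements of $\Lambda$. The product of the list replaces $z^j$ in its weight.

\begin{definition}[Code]
A \emph{code} for a nonempty weighted set $C$ is a bijection $C\cong[c]\times C_1\times\cdots\times C_k$ in which every \emph{coordinate} $C_i$ has an irreducible generating function.
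\end{definition}

Suppose that a coordinate has a linear generating function $c'\sum n_\lambda\lambda$, with $\gcd(n_\lambda)=1$. Numbering its elements of each weight and dividing with remainder, we identify it with $[c']\times\{(\lambda,j):1\le j\le n_\lambda\}$. We always do this, and absorb $[c']$ into $[c]$. \emph{Proportional linear factors are therefore represented by the same coordinate set.}

Codes for two sets give a code for their product. A code for $C$ gives one for $z^{-1}C$, by dropping a one-element coordinate of weight $z$. It also gives one for $C[z\to\Lambda]$, provided that $\Lambda$ is nonempty and its labels do not occur in $C$. Indeed, we cut the list into consecutive pieces, one for each coordinate. The substitution for $z$ is part of an invertible linear change of variables, so it preserves irreducibility.

\section{The split bijection}\label{bijection}

For a split $S$ we put
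\[I_S=\big(z^{-1}\T(G^S,\rho)\big)[z\to\Lambda_S].\]
Its generating function is $\kappa(G_S,\rho)/\ell_S$.

\begin{theorem}\label{split}
If $S$ is a split and $r\notin S$, then $\T(G,r)\cong\T(G/S,r)\times I_S$. If $S$ is a module, then also $\T(G)\cong\T(G/S)\times I_S$.
\end{theorem}

The resulting identities could also be obtained from Schur complements, as in \cite{XX}. The bijection removes smallest leaves, as do those of Pr\"ufer \cite{Pr} and of Bidkhori and Kishore \cite{BK}.

Order the vertices, and identify the edges leaving $S$ from $u$ with $[c_u]\times\Lambda_S$. A tree $T\in\T(G,r)$ is then determined by the following data.
\begin{enumerate}[-]
\item A tree $T_{in}\in\T(G^S,\rho)$. Let $u_1<\cdots<u_k$ be the sources of its edges to $\rho$.
\item An acyclic set $T_{out}$ consisting of one edge out of each vertex not in $S\cup\{r\}$.
\item The elements $\lambda_1,\ldots,\lambda_k$ of $\Lambda_S$ used at $u_1,\ldots,u_k$.
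\end{enumerate}
Fix any $T_{in}$ and $T_{out}$ of this kind. Given $\lambda\in\Lambda_S$, follow $T_{out}$ from $t(\lambda)$. If we reach $r$, put $\phi(\lambda)=0$. Otherwise we reach $S$; follow $T_{in}$ to some $u_i$, and put $\phi(\lambda)=i$. Both algorithms below start with $J=\{1,\ldots,k\}$ and run for $j=1,\ldots,k$.

\medskip
\noindent\textbf{The encoding:} The input is $(\lambda_1,\ldots,\lambda_k)$.
\begin{enumerate}[Step 1.]
\item Let $i$ be the least element of $J$ which is not $\phi(\lambda_{i'})$ for any $i'\in J$.
\item Put $\mu_j=\lambda_i$ and remove $i$ from $J$.
\end{enumerate}

\noindent\textbf{The decoding:} The input is $(\mu_1,\ldots,\mu_k)\in\Lambda_S^k$, with $\phi(\mu_k)=0$.
\begin{enumerate}[Step 1.]
\item Let $i$ be the least element of $J$ which is not among $\phi(\mu_j),\ldots,\phi(\mu_k)$.
\item Put $\lambda_i=\mu_j$ and remove $i$ from $J$.
\end{enumerate}

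\begin{proof}[\textbf{Proof of Theorem~\ref{split}}]
The data form a spanning tree exactly when the arcs $i\to\phi(\lambda_i)$ form a tree on $\{0,\ldots,k\}$ with root $0$. In that case the encoding removes a leaf in each round, so it is well defined and $\phi(\mu_k)=0$.

In round $j$ of the decoding, $|J|=k-j+1$, while at most $k-j$ of the listed values are nonzero. So $i$ exists. A removed element is never listed again, so $\phi(\mu_j)$ is $0$ or is removed after $i$. Hence the decoded arcs form a tree. In round $j$ of either algorithm, $(\lambda_{i'})_{i'\in J}$ is a rearrangement of $(\mu_j,\ldots,\mu_k)$. By induction on $j$, each algorithm applied to the output of the other makes the same choices of $i$, so they are inverse.

Finally, $\phi(\mu_k)=0$ says exactly that $T_{out}$ and the edge $\mu_k$ form a tree in $\T(G/S,r)$. The remaining data $(T_{in};\mu_1,\ldots,\mu_{k-1})$ form an arbitrary element of $I_S$. Weights are preserved, which proves the first claim.

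For the second, identify $\T(G)$ with the trees in $\T(G^+,\infty)$ of degree one in $\Omega$. A module $S$ is a split of $G^+$, with $\Omega$ added to $\Lambda_S$. We have $G^+/S=(G/S)^+$ and $(G^+)^S=G^S$. Every tree of $(G/S)^+$ uses $\Omega$. So in degree one it uses $\Omega$ once and the list does not use it, and the first bijection restricts to the second.
\end{proof}

If $S=\{u,u'\}$, the generating function of $I_S$ is the linear form
\begin{equation}\label{pair}
c_uc_{u'}\ell_S+c_{u'}a_{uu'}+c_ua_{u'u}.
\end{equation}
This case alone gives Eq.~(\ref{levine}). In $(\Li G)^+$, merge edges of $G$ with a common target $v$, two classes at a time. A class $C$ has one outedge labelled $\Omega$, and one labelled $x_f$ for each $f\notin C$ with $s(f)=v$. So two classes form a split, and (\ref{pair}) equals $\Omega+\sum_{s(f)=v}x_f$. After $\indeg(v)-1$ steps for each $v$ we reach $G^+$, and we take the terms linear in $\Omega$.

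Larger splits can give nonlinear factors. Let $G$ have the edges $12$, $23$, $31$, $14$, $24$, $34$, $42$, $45$, $51$. Then $\{1,2,3\}$ is a module, and $\kappa^{vertex}(G)$ equals
\[(x_1x_2+x_1x_4+x_1x_5+x_4x_5)\big(x_4^2+x_4(x_1+x_2+x_3)+x_1x_2+x_1x_3+x_2x_3\big).\]

Splits can be found in polynomial time by a closure method like that of \cite{Cu}. Fix an edge with source $u$ and label $\lambda$. A set $S$ containing $u$ but not $t(\lambda)$ is a split if and only if
\[v\in S\ \Longrightarrow\ t(\mu)\in S\qquad\text{whenever } m_{u\lambda}m_{v\mu}\ne m_{v\lambda}m_{u\mu}.\]
To find a split with at least two vertices, avoiding given vertices and of at most a given size, we try each edge and each second vertex, and compute the smallest closed set. For modules the condition is $m_{v\mu}\ne m_{u\mu}$. For two-sided splits we fix an edge in each direction, and add the contrapositives of the implications for $V\setminus S$.

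\section{Trees with a fixed root}\label{fixed}

In this section $\T(G,r)$ is nonempty and $U=V\setminus r$. If $|U|\ge2$, we call $(G,r)$ \emph{prime} when the following hold.
\begin{enumerate}[(P1)]
\item $G[U]$ is strongly connected.
\item At least two vertices have an edge to $r$.
\item No proper subset of $U$ with two or more vertices is a split.
\end{enumerate}

\begin{theorem}\label{prime}
Let $(G,r)$ be prime. If $U$ is not a split, then $\kappa(G,r)$ is irreducible. Otherwise $\kappa(G,r)/\ell_U$ is irreducible.
\end{theorem}

\begin{theorem}\label{rooted}
The set $\T(G,r)$ has a code, computable in both directions in polynomial time.
\end{theorem}

Our plan is to change variables so that the question becomes one about multilinear polynomials. For the next two lemmas, $A$ is a strongly connected nonnegative real $U\times U$ matrix and $b$ is a nonzero nonnegative vector. We assume that
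\begin{equation}\label{ranktwo}
\rank\,[\,A_{S,U\setminus S}\mid b_S\,]\ge2\qquad\text{for all } S\subsetneq U\text{ with }|S|\ge2.
\end{equation}
Put
\[D(x)=\det\big(\diag(Ax+b)-A\diag(x)\big),\qquad \Delta(y)=\det\big(\diag(y)-A\big).\]
Let $N_u(y)$ be the determinant of $\diag(y)-A$ with column $u$ replaced by $b$. By Cramer's rule, the functions $\xi_u=N_u/\Delta$ solve $(\diag(y)-A)\xi=b$. Hence
\begin{equation}\label{change}
D(\xi)=\Delta\prod_u\xi_u.
\end{equation}
Given a positive vector $x$, put $y_u=(Ax+b)_u/x_u$. Then $\Delta(y)\prod x_u=D(x)$, which is positive by the Matrix-Tree Theorem, and so $\xi(y)=x$. Thus the $\xi_u$ are algebraically independent, and in particular $N_u\ne0$.

The statement about $\Delta$ in the first lemma is classical.

\begin{lemma}\label{multilinear}
Each of the polynomials $\Delta$ and $N_u$ is irreducible or constant.
\end{lemma}

\begin{proof}
Let $B$ be the matrix defining the polynomial, and let $Q=B^{-1}$. Let $U'$ be $U$ in the case of $\Delta$, and $U\setminus u$ in the case of $N_u$. For $k\in U'$, differentiation in $y_k$ gives $\partial_k\log\det B=Q_{kk}$ and $\partial_kQ_{il}=-Q_{ik}Q_{kl}$.

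Suppose that $\det B$ is a product of two nonconstant factors. It has degree at most one in each variable, so the factors have disjoint variables. Choose $y_i$ in one and $y_j$ in the other. Then $0=\partial_i\partial_j\log\det B=-Q_{ij}Q_{ji}$, and we may assume that $Q_{ij}=0$. Let $J=\{i\}\cup\{k\in U':Q_{ik}\ne0\}$, which omits $j$. For $k\in J$ and $l\in U'\setminus J$ we have $Q_{il}=0$, hence $Q_{ik}Q_{kl}=0$, and hence $Q_{kl}=0$.

In the case of $\Delta$ this makes $Q$ block triangular. So $A_{J,U\setminus J}=0$, contrary to strong connectivity. In the case of $N_u$, put $S=J\cup\{u\}$. The rows of $Q$ indexed by $J$ are $|S|-1$ independent vectors supported on $S$. They annihilate the columns of $B$ not indexed by $J$. Restricted to $S$, these columns are $b_S$ and the columns of $-A_{S,U\setminus S}$. This contradicts (\ref{ranktwo}).
\end{proof}

\begin{lemma}\label{units}
Apart from variables, $D$ has at most one irreducible factor, counted with multiplicity.
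\end{lemma}

\begin{proof}
Let $f$ be an irreducible factor which is not a multiple of a variable. By Eq.~(\ref{change}), $D(\xi)$ is a unit in the ring $\cc[y][1/(\Delta\prod N_u)]$, and so is its divisor $f(\xi)$. By Lemma~\ref{multilinear}, every unit is a constant times a product of integer powers of $\Delta$ and the $N_u$. Equivalently, it is a constant times a product of integer powers of $D(\xi)$ and the $\xi_u$. Algebraic independence now gives $f=cD^q\prod x_u^{q_u}$ for some integers $q,q_u$. Comparing multiplicities of $f$ shows that $q=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{prime}}]
We first note that
\begin{equation}\label{targets}
\text{the edges leaving a nonempty set $S\subsetneq U$ have at least two targets.}
\end{equation}
A unique target $q$ would lie in $U$, by (P1). Then only $q$ would have edges leaving $S\cup\{q\}$, so this set would be a split. That contradicts (P2) if the set is $U$, and (P3) otherwise.

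Choose algebraically independent positive reals $\gamma_\lambda$, and let $\theta$ be the substitution $\lambda\mapsto\gamma_\lambda x_{t(\lambda)}$, where the $x_v$ are new variables. Put $A_{uv}=a_{uv}(\gamma)$ and $b_u=a_{ur}(\gamma)$. Suppose that (\ref{ranktwo}) fails for $S$. Then the matrix of linear forms $(a_{uv})_{u\in S,v\notin S}$ has rank one. By (\ref{targets}) it has two nonzero columns, and these involve disjoint variables. So the ratio of any row to a fixed nonzero row is constant, and $S$ is a split, contrary to (P3). Thus (\ref{ranktwo}) holds.

Write $\kappa=\kappa(G,r)$. Setting $x_r=1$ in $\theta\kappa$ gives $D$. By (P1) some tree has only one edge into $r$, so $x_r$ divides $\theta\kappa$ exactly once. Let $q\in U$. All edges leaving the set of vertices of $U\setminus q$ that cannot reach $r$ while avoiding $q$ have target $q$. By (\ref{targets}) this set is empty. So $q$ is a leaf of some tree, and $x_q\nmid\theta\kappa$. Lemma~\ref{units} now shows that $\theta\kappa$ is $x_r$ times an irreducible polynomial.

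The factors of $\kappa$ are homogeneous, so $\theta$ preserves their degrees, and $\kappa$ has at most two irreducible factors. If $U$ is a split, $\ell_U$ is one of them and we are done.

It remains to show that $U$ is a split if $\kappa$ is reducible. In that case $\kappa$ has a linear factor $\ell$ with $\theta\ell\in\cc x_r$. We may scale $\ell$ to have algebraic coefficients. By the choice of $\gamma$, it then involves only labels with target $r$. Let $R=\{u\in U:\ell\nmid a_{ur}\}$. Modulo $\ell$, the part of $\kappa$ of degree $|R|$ in the labels with target $r$ is $\prod_{u\in R}a_{ur}$ times the total weight of the spanning forests of $G[U]$ with root set $R$. If $R$ is nonempty, this is nonzero by (P1). Hence $R$ is empty, and $U$ is a split.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{rooted}}]
We induct on $|U|$, the case $|U|\le1$ being trivial. If (P1) fails, we can partition $U$ into nonempty sets $S,S'$ with no edge from $S$ to $S'$. No cycle in $G[U]$ meets both, so
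\begin{equation}\label{order}
\T(G,r)\cong\T(G_S,\rho)\times\T(G_{S'},\rho).
\end{equation}
If (P2) fails, only one vertex $q$ has edges to $r$. Its other outedges lie in no tree. We delete them and apply (\ref{order}) with $S=\{q\}$. If (P3) fails at $S$, we apply Theorem~\ref{split}. In each case both new graphs are smaller, and their codes combine as in Section~\ref{definitions}.

Now let $(G,r)$ be prime. By Theorem~\ref{prime}, the identity map is a code if $U$ is not a split. Otherwise the bijection $\T(G,r)\cong\Lambda_U\times I_U$ of Theorem~\ref{split} is a code.

By induction there are at most $2|U|-3$ reductions when $|U|\ge2$, and none increases the number of edges in a graph. Each is found and carried out in polynomial time. Linear coordinates are renumbered by arithmetic on integers of size at most $|E|^{|V|}$. This gives the time bound.
\end{proof}

A code with only linear coordinates is the closest analogue of Pr\"ufer's code. The merging of pairs which gave Eq.~(\ref{levine}) turns out to account for all such codes.

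\begin{corollary}\label{linear}
Contract two-vertex splits not containing $r$, in any order, until none is left. Then $\kappa(G,r)$ is a product of linear forms if and only if the final graph has no cycle avoiding $r$.
\end{corollary}

\begin{proof}
Each contraction divides $\kappa(G,r)$ by the linear form (\ref{pair}), so we may assume that $G$ is the final graph. If $G[U]$ is acyclic, then $\kappa(G,r)=\prod_{u\in U}d_u$.

Suppose instead that $G[U]$ has a cycle and that $\kappa(G,r)$ is a product of linear forms. Choose a minimal $C\subseteq U$ such that $G[C]$ has a cycle and $\kappa(G_C,\rho)$ is a product of linear forms. By (\ref{order}), $(G_C,\rho)$ satisfies (P1). If (P2) failed at $q$, then $G[C\setminus q]$ would be acyclic by minimality, and a sink of it would form a split with $q$. If (P3) failed at $S$, then $G[S]$ would be acyclic by minimality and Theorem~\ref{split}. Its last two vertices in a topological order would form a split. Hence $(G_C,\rho)$ is prime. By Theorem~\ref{prime}, $C$ is a split with two vertices, a contradiction.
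\end{proof}

\section{Trees with any root}\label{all}

\begin{theorem}\label{main}
For every labelled graph $G$ with a spanning tree, $\T(G)$ has a code, computable in both directions in polynomial time.
\end{theorem}

Until the final proof, $G$ is strongly connected and $|V|\ge2$. Put
\[w_v=\kappa(G,v)/\delta(G),\qquad Z(G)=\sum_v w_v=\kappa(G)/\delta(G).\]
By Theorem~\ref{rooted}, we may scale $\delta(G)$ so that all the $w_v$ have nonnegative coefficients.

Suppose that $S$ and $S'=V\setminus S$ are splits, each with at least two vertices. Form $H$ from $G^S$ by giving $\rho$ the outedges $\Lambda_{S'}$. Likewise form $H'$ from $G^{S'}$, whose new label we call $z'$, by giving its merged vertex the outedges $\Lambda_S$. These two \emph{halves} are strongly connected and have fewer vertices than $G$. If there is no such $S$, we call $G$ \emph{indecomposable}. Taking halves repeatedly, in any way, we end with indecomposable graphs, which we call the \emph{parts} of $G$.

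\begin{definition}[Reversible graph]
We call $G$ \emph{reversible} if $a_{uv}=A_{uv}\ell_v$ and $p_uA_{uv}=p_vA_{vu}$ for all $u,v$. Here the $A_{uv}$ are nonnegative integers, the $\ell_v$ are linear forms with nonnegative integer coefficients, and the $p_v$ are positive integers with $\gcd(p_v)=1$.
\end{definition}

\begin{theorem}\label{structure}
If no module of $G$ has two or more vertices, then $Z(G)$ is irreducible. In every case, the nonlinear irreducible factors of $\delta(G)$ are the polynomials $\delta(P)$, one for each reversible part $P$ with at least four vertices, with the new labels replaced by the forms they stand for.
\end{theorem}

The linear factors of $\delta(G)$ are found by comparing the codes of Theorem~\ref{rooted} for the different roots. We need three lemmas. The first uses the birationality of the map from vertex weights to tree polynomials, which underlies the $R$-systems of Galashin and Pylyavskyy \cite{GP}. We include a proof of that fact.

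\begin{lemma}\label{Z}
If no module has two or more vertices, then $Z(G)$ is irreducible.
\end{lemma}

\begin{proof}
For each $v$ choose one label $x_v$ with target $v$. For every other label put $\gamma_\lambda=\lambda/x_{t(\lambda)}$. Then $A_{uv}=a_{uv}/x_v$ is a polynomial in the $\gamma_\lambda$. Let $\mathbb K$ be the function field of the projective space whose homogeneous coordinates are the labels. Fix any $o\in V$, and let $\tau$ be the list consisting of the $\gamma_\lambda$ and the ratios $\tau_v=w_v/w_o$, for $v\ne o$.

By Eq.~(\ref{balance}), $y_v=d_v/x_v=\sum_uw_uA_{uv}/w_v$ lies in $\cc(\tau)$. The matrix $\diag(y)-A=L\diag(x)^{-1}$ has rank $|V|-1$, and its kernel is spanned by $(x_v)$. Hence every $x_v/x_o$ lies in $\cc(\tau)$, and $\mathbb K=\cc(\tau)$. The length of $\tau$ is the transcendence degree of $\mathbb K$, so its members are algebraically independent. In particular $Z(G)$ is not constant.

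Write $\dlog f=\mathrm df/f$. We claim that
\begin{equation}\label{volume}
\omega:=\bigwedge_\lambda\dlog\gamma_\lambda\wedge\bigwedge_{v\ne o}\dlog\tau_v
=\bigwedge_\lambda\dlog\gamma_\lambda\wedge\bigwedge_{v\ne o}\dlog(x_v/x_o).
\end{equation}
For this computation scale so that $w_o=x_o=1$, and put $\chi_v=\dlog w_v$, $\psi_v=\dlog x_v$ and $g_{uv}=w_uA_{uv}x_v$. Eq.~(\ref{balance}) says that $\sum_ug_{vu}=\sum_ug_{uv}$. Differentiating it modulo the $\mathrm d\gamma_\lambda$ gives
\[\sum_ug_{vu}(\chi_v+\psi_u)=\sum_ug_{uv}(\chi_u+\psi_v).\]
That is, $M^T\chi=M\psi$ for $M=\diag(w)L$. As $\chi_o=\psi_o=0$, we may delete row and column $o$. The remaining matrix and its transpose have the same nonzero determinant, which proves Eq.~(\ref{volume}). Consequently $\omega$ has no zero or pole off the coordinate hyperplanes.

Let $F$ be an irreducible factor of $Z(G)$. It is not a multiple of a variable, because the $w_v$ have nonnegative coefficients and no common factor. Let $X$ be the hypersurface $F=0$, and let $\mathcal O\subset\mathbb K$ be its local ring, a discrete valuation ring. The set $S=\{v:F\nmid w_v\}$ is nonempty, and $F\mid Z(G)$ forces $|S|\ge2$. Take $o\in S$. Let $\tau'$ consist of the $\gamma_\lambda$ and the $\tau_v$ with $v\in S\setminus o$; these are units of $\mathcal O$. Let $\mathfrak p$ be the prime ideal of the elements of $\cc[\tau']$ that vanish on $X$. It contains
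\[f_0=1+\sum_{v\in S\setminus o}\tau_v.\]

We claim that $\mathfrak p=(f_0)$. If not, $\mathfrak p$ has height at least two. By the Jacobian criterion there are then $f_1,f_2\in\mathfrak p$ and members $\zeta_1,\zeta_2$ of $\tau'$ such that $J=\det(\partial f_i/\partial\zeta_j)\notin\mathfrak p$. Hence
\[\omega=\pm\frac{f_1f_2}{J\zeta_1\zeta_2}\,\dlog f_1\wedge\dlog f_2\wedge\bigwedge_{\zeta\in\tau\setminus\{\zeta_1,\zeta_2\}}\dlog\zeta.\]
Each $\dlog$ is a form regular along $X$ plus a multiple of $\dlog\varpi$, where $\varpi$ is a uniformizer of $\mathcal O$. So the wedge product has at most a simple pole along $X$. Its coefficient vanishes to order at least two. Thus $\omega$ vanishes along $X$, a contradiction.

If $v\notin S$, Eq.~(\ref{balance}) shows that $A_{ov}+\sum_{u\in S\setminus o}\tau_uA_{uv}$ lies in $\mathfrak p$. It is therefore $f_0$ times a polynomial in the $\gamma_\lambda$, which means that $a_{uv}$ is the same for all $u\in S$. So $S$ would be a module if it were proper. Hence $S=V$ for every factor $F$, and we may use the same $o$ for all of them.

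Now $\mathcal O$ contains the discrete valuation ring $\cc[\tau]_{(f_0)}$, which is a maximal proper subring of $\mathbb K$. The two rings are therefore equal. This determines $X$, and shows that $f_0=Z(G)/w_o$ vanishes to order one along it.
\end{proof}

At a common zero of the $\kappa(G,v)$ the adjugate of $L$ vanishes, so $L$ has corank at least two. The next lemma extracts two-sided splits from this.

Let $A$ be a strongly connected nonnegative integer $V\times V$ matrix, and put $L(x)=\diag(Ax)-A\diag(x)$. Let $X\subset\cc^V$ be the zero set of an irreducible form of degree at least two. Call $x\in X$ \emph{general} if it is a smooth point, no nonzero rational linear form vanishes at it, and every submatrix of $L$ has constant rank on $X$ near $x$. Only countably many proper subvarieties of $X$ are excluded, so general points exist.

\begin{lemma}\label{corank}
Suppose that $L$ has corank at least two on $X$. Let $x\in X$ be general, and let $h$ be a nonconstant vector with $L(x)h=0$. Then $A_{C,V\setminus C}$ and $A_{V\setminus C,C}$ have rank one for every level set $C$ of $h$. Moreover, the zero set of a nonzero vector in the left kernel of $L(x)$ is empty or is a level set of $h$.
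\end{lemma}

\begin{proof}
Put $y_v=(Ax)_v/x_v$ and $B=\diag(y)-A=L\diag(x)^{-1}$. We write $\circ$ for the entrywise product, and a dot for the derivative along a tangent vector $\dot x$ of $X$. Thus $\dot B=\diag(\dot y)$. Since ranks are locally constant, kernel vectors of submatrices of $B$ extend analytically along $X$.

For $S\subseteq V$, let $W(S)$ and $K(S)$ be the left and right kernels of $B_{S,V}$. Let $N(S)$ be the space of vectors $\nu$ supported in $S$ such that $\sum\nu_u\dot y_u=0$ for all $\dot x$. We extend vectors on $S$ by zero when convenient.

Differentiating $Bx=0$ gives $\dot y\circ x=-B\dot x$. As $\dot x$ ranges over a hyperplane, the vectors $\dot y_S$ form a space of dimension at least $\rank B_{S,V}-1$. Next, differentiate $B_{S,V}\xi=0$ and multiply on the left by $w\in W(S)$. These two computations give
\begin{equation}\label{conormal}
\dim N(S)\le\dim W(S)+1,\qquad w\circ\xi\in N(S)\quad\text{for } w\in W(S),\ \xi\in K(S).
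\end{equation}

We first show that $j=\dim W(V\setminus v)$ is at most one for each $v$. Suppose that $j\ge2$, and let $w\in W(V\setminus v)$ have the largest possible support $S$. Then $W(S)=W(V\setminus v)$. Let $K'$ be the projection of $K(S)$ to $\cc^S$. We have $\dim K(S)=|V|-|S|+j$, and the kernel of the projection is $\ker A_{S,V\setminus S}$. So
\[\dim K'=j+\rank A_{S,V\setminus S}\ge j+1.\]
By (\ref{conormal}), this rank is one and $N(S)=w\circ K'$. Hence $K'$ is closed under entrywise multiplication by $w'/w$, for every $w'\in W(S)$. Choose $w'/w$ nonconstant, let $C$ be one of its level sets, and put $C'=S\setminus C$. Since $x_S\in K'$, polynomial interpolation shows that the restrictions $x_C$ and $x_{C'}$ lie in $K'$.

Write $A_{S,V\setminus S}=cn^T$ with nonnegative integer vectors $c,n$. Then $B_{S,S}x_C=\eta c$ and $B_{S,S}x_{C'}=\eta'c$ for some scalars with $\eta+\eta'=n^Tx_{V\setminus S}$. Choose $u\in C$ with an edge leaving $C$, and $u'\in C'$ with an edge leaving $C'$. We obtain
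\[-\sum_{q\in C'}A_{uq}x_q=\eta'c_u,\qquad-\sum_{q\in C}A_{u'q}x_q=\eta c_{u'}.\]
If $c_u=0$, the chosen edge at $u$ ends in $C'$, and the first equation is a nontrivial rational linear relation on $x$. The same applies to the second if $c_{u'}=0$. Otherwise, substituting into $\eta+\eta'=n^Tx_{V\setminus S}$ gives such a relation. All three cases contradict generality.

It follows that $\dim W(V)=2$ and $\dim W(V\setminus v)=1$ for all $v$. So some $w^*\in W(V)$ has no zero entry. By (\ref{conormal}), $N(V)$ has dimension at most three and contains $w^*\circ x$. Therefore $\dim N(V\setminus v)\le2$.

Fix $v$. Let $w$ span $W(V\setminus v)$, and let $S'$ be its support. Let $\xi=x\circ(h-h_v\one)$, and let $S$ be its support, which is the complement of the level set of $h$ containing $v$. Extend $\xi_S$ along $X$ as a kernel vector of $B_{V,S}$. Then $\xi_S$ and $\dot\xi_S$ lie in $\ker A_{V\setminus S,S}$, and
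\[\dot y_S\circ\xi_S=-B_{S,S}\dot\xi_S,\qquad B_{S,S}\xi_S=0.\]
So the vectors $\dot y_S$ form a space of dimension at most $|S|-\rank A_{V\setminus S,S}-1$. That is, $\dim N(S)\ge1+\rank A_{V\setminus S,S}$. As $N(S)\subseteq N(V\setminus v)$, this rank is one and $N(S)=N(V\setminus v)$.

The transposed argument, applied to $w$, gives $\rank A_{S',V\setminus S'}=1$ and $N(S')=N(V\setminus v)$. Finally, $N(V\setminus v)$ contains $w\circ x$ and $w^*\circ\xi$, whose supports are $S'$ and $S$. Hence $S=S'$, which proves both assertions.
\end{proof}

\begin{lemma}\label{reversible}
Let $G$ be indecomposable. Then $\delta(G)$ has a nonlinear irreducible factor if and only if $G$ is reversible and $|V|\ge4$. In that case $\delta(G)$ is irreducible and is proportional to each $\kappa(G,v)/\ell_v$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $|V|\ge4$, that $a_{uv}=A_{uv}\ell_v$ for all $u,v$, and that no split has between $2$ and $|V|-2$ vertices. Then $(G,r)$ is prime for every $r$. Indeed, (P3) holds. If (P1) or (P2) failed, the edges leaving some set $S$ with $1\le|S|\le|V|-2$ would have a single target $q$. Both $S$ and $S\cup\{q\}$ would be splits, and one of them would have a forbidden size. So by Theorem~\ref{prime}, each $\kappa(G,r)/\ell_r$ is irreducible, of degree $|V|-2$.

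Let $G$ be reversible, with $|V|\ge4$. Every split is two-sided, so the observation applies. The forms $p_v\ell_v$ have no common factor and span the left kernel of $L$. Hence $w_v=p_v\ell_v$ up to one constant, and $\delta(G)$ is as claimed.

Conversely, let $F$ be a nonlinear irreducible factor of $\delta(G)$. At each zero of $F$ there is a nonconstant $h$ with $Lh=0$. Consider the matrix, indexed by labels, whose $(\lambda,\mu)$ entry is $m_{t(\lambda),\mu}$. It is strongly connected, and its Laplacian annihilates $\one$ and the nonconstant vector $(h_{t(\lambda)})_\lambda$. Applying Lemma~\ref{corank} to this matrix, we find that at a general point every level set of $h$ is a two-sided split of $G$.

There are at least three level sets. Otherwise $L$ would annihilate the indicator vector of a nonempty proper set, which is a nontrivial rational linear relation. Since $G$ is indecomposable, all level sets are single vertices. Thus every $V\setminus v$ is a split, and we may write $a_{uv}=A_{uv}\ell_v$.

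Now $F$ is a polynomial in the independent forms $\ell_v$. We treat these as the variables and apply Lemma~\ref{corank} to $A$. As before, $h$ has distinct entries at a general point. So a nonzero left kernel vector of $L$ has at most one zero there.

Suppose that $S$ is a split with $2\le|S|\le|V|-2$, and let $c=(c_u)_{u\in S}$. The matrix $L_{S,S}$ maps the independent vectors $\one$ and $h_S$ to multiples of $c$, so it is singular. Also $L_{S,S}\one=\ell_Sc\ne0$, so its column space contains all columns of $L_{S,V\setminus S}$. Hence $L$ has a nonzero left kernel vector supported in $S$, a contradiction.

Since $\ell_vF$ divides $\kappa(G,v)$, we have $|V|\ge4$, and the observation applies. After scaling $F$ we get $\kappa(G,v)=p_v\ell_vF$, with positive integers $p_v$ and $\gcd(p_v)=1$. Comparing coefficients of $\ell_u\ell_v$ in Eq.~(\ref{balance}) divided by $F$ gives $p_vA_{vu}=p_uA_{uv}$.
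\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{structure}}]
The first claim is Lemma~\ref{Z}. The second is Lemma~\ref{reversible} if $G$ is indecomposable. Otherwise let $H,H'$ be the halves given by $S,S'$. For $v\in S'$, Theorem~\ref{split} reads
\begin{equation}\label{halves}
\T(G,v)\cong\T(H',v)[z'\to\Lambda_{S'}]\times\big(z^{-1}\T(H,\rho)\big)[z\to\Lambda_S],
\end{equation}
and the symmetric statement holds for $v\in S$.

A factor coming from $H$ is a polynomial in $\ell_S$ and the labels with target in $S$. One coming from $H'$ is a polynomial in $\ell_{S'}$ and the labels with target in $S'$. An irreducible factor of both kinds is a binary form in $\ell_S,\ell_{S'}$, so it is linear. As $v$ runs over $V$, the root used in each half runs over all vertices of that half. Taking least multiplicities, we see that the nonlinear factors of $\delta(G)$ are those of $\delta(H)$ together with those of $\delta(H')$, after substitution. The claim follows by induction.
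\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We first show that if $G$ is strongly connected, the sets $\T(G,v)$ have codes in which the factors of $\delta(G)$ are represented by coordinates that do not depend on $v$. For linear factors this holds in any codes, by our convention. For nonlinear factors we induct on $|V|$.

If $G$ has halves, we apply (\ref{halves}) to their codes. A common nonlinear coordinate $C$ of $H$ becomes the common coordinate $C[z\to\Lambda_S]$ of $G$, and similarly for $H'$. By the preceding proof, these represent all nonlinear factors of $\delta(G)$.

If $G$ is indecomposable, Lemma~\ref{reversible} shows that the codes of Theorem~\ref{rooted} suffice unless $G$ is reversible and $|V|\ge4$. In that case let $\Lambda_v$ be a set with generating function $\ell_v$, and identify the edges from $u$ to $v$ with $[A_{uv}]\times\Lambda_v$. For a spanning tree $T$ of the underlying simple undirected graph, let $n_v(T)$ be the product of the entries of $A$ along the edges of $T$, directed toward $v$. If $u,v$ are adjacent in $T$, then
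\[n_v(T)/n_u(T)=A_{uv}/A_{vu}=p_v/p_u.\]
So $n_v(T)=p_vn(T)$, where $n(T)$ does not depend on $v$. It is an integer because $\gcd(p_v)=1$.

An element of $\T(G,v)$ consists of such a tree $T$, an element of $[n_v(T)]\cong[p_v]\times[n(T)]$, and a list of elements of $\Lambda_u$ at each vertex $u$. The list has length $\deg_T(u)-1$, except that the list at $v$ has one more entry. Removing that last entry gives
\[\T(G,v)\cong[p_v]\times\Lambda_v\times C,\]
where $C$ does not depend on $v$. By Lemma~\ref{reversible} this is a code and $C$ represents $\delta(G)$. The induction is complete.

Now let $G$ be arbitrary. The set $R$ of roots of spanning trees is a strong component, and no edge leaves it. If $R\ne V$, then
\[\T(G)\cong\T(G[R])\times\T(G_{V\setminus R},\rho),\]
and Theorem~\ref{rooted} codes the second factor. So we may assume that $G$ is strongly connected, and that $|V|\ge2$. While there is a module $S$ with $|S|\ge2$, we use $\T(G)\cong\T(G/S)\times I_S$. The graph $G/S$ is again strongly connected, and $I_S$ has a code by Theorem~\ref{rooted}.

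When no such module remains, let $C_1,\ldots,C_j$ be the common coordinates representing $\delta(G)$. Let $R_v$ be the product of everything else in the code for $\T(G,v)$. Then
\[\T(G)=\bigsqcup_v\T(G,v)\cong C_1\times\cdots\times C_j\times\bigsqcup_vR_v.\]
The generating function of the last set is a constant multiple of $Z(G)$, which is irreducible by Lemma~\ref{Z}. So this bijection is a code.

There are at most $|V|$ contractions of modules and at most $|V|$ divisions into halves, each found as in Section~\ref{bijection}. Reversibility is tested by checking that each $V\setminus v$ is a split and solving the linear equations for the $p_v$. The sets $[n_v(T)]$ are numbered in mixed radix. All other steps are polynomially many applications of Theorems~\ref{split} and~\ref{rooted}, so both directions take polynomial time.
\end{proof}

\end{document}
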